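# Quasinormal spectrum and convergence of hydrodynamics in the near-critical Chamblin–Reall plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the plasma dual to Einstein-dilaton gravity with an exponential potential near its critical point $\xi\to\infty$. Betzios, Gürsoy, Järvinen and Policastro solved its spin-two channel by a leading-order matching, which fails at the threshold of the spectrum and at a set of spurious poles. We obtain the spectral determinant in the tensor, shear and sound channels, with error bounds that hold uniformly at bounded complex frequency and momentum. This gives the non-hydrodynamic frequencies up to $O(\xi^{-2})$, including the lowest ones, and the asymptotic spectral gap. We also find closed-form shear and sound dispersion relations through order $1/\xi$, to all orders in gradients. The hydrodynamic modes stop being the longest lived at $k/2\pi T\simeq\sqrt{2\pi\tanh(\pi/2)/\xi}$, but the radii of convergence of their gradient expansions tend to the finite value $|k|=2\sqrt2\,\pi T$. The limit is approached as $\xi^{-1/3}$ and is set by a pole collision that tends to the chaos point.

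## 1 Introduction

Few holographic plasmas combine broken conformal invariance with a background known in closed form. One of them is dual to the Chamblin–Reall (CR) black brane [3] of five-dimensional gravity with dilaton potential $V\propto e^{-8X\phi/3}$. The breaking is measured by $\xi=4(1-X^2)/(1-4X^2)$. This parameter equals 4 in the conformal theory and diverges at the critical point $X=-1/2$, where the geometry becomes a linear dilaton black hole.

Betzios, Gürsoy, Järvinen and Policastro [1,2] computed the spin-two correlator at large $\xi$. In terms of $\varpi=\omega/2\pi T$ and $q=k/2\pi T$, they found that its poles condense into cuts starting at $\pm\varpi_0$, where $\varpi_0=\sqrt{1+q^2}$. As they explain, their matching fails near $\varpi_0$, which is where every fixed overtone ends up. It also fails when $\sqrt{1+q^2-\varpi^2}$ is a positive integer. They treated the shear and sound channels numerically. They also estimated that the hydrodynamic modes lose their dominance at $q\sim\xi^{-1/2}$, and read this as a breakdown of hydrodynamics.

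Several related results are known.

- The analysis was extended to charged branes in [4], again for helicity two.
- The fluctuation equations are those of the AdS$_{\xi+1}$ black brane, so large-$D$ methods apply; see [8] for a recent use in nearly critical matter. Emparan, Suzuki and Tanabe [5] computed several orders of the hydrodynamic frequencies in the regime $q\sim\xi^{-1/2}$. Airy zeros appear in the large-$D$ spectrum of asymptotically flat black holes [6]. The tensor modes of the brane at $q=0$ were studied in [7].
- On the linear dilaton background itself, Parnachev and Starinets [9] obtained amplitudes in all channels, with a simple shear pole and a double sound pole at $\varpi=-iq^2/2$.
- At fixed dimension, collisions of poles at complex momentum limit the convergence of hydrodynamics [10]. The shear mode has recently been expanded at small and at large imaginary momentum [11,12].

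To our knowledge, none of these works gives a uniform description of the three channels at large finite $\xi$ and $q=O(1)$, or determines the radius of convergence in this limit.

Here we do both. Our main result is the uniform formula (3.3)–(3.4) for the three spectral determinants. It has three consequences.

1. The non-hydrodynamic modes of bounded frequency correspond one-to-one to zeros of a Bessel function. Their frequencies are given by (3.6), with an error $O(\xi^{-2})$ that stays uniform at the threshold.
2. The shear and sound modes obey the closed formulae (4.1) and (4.2).
3. The momentum $q_\times$ at which they stop being the longest lived tends to zero, (4.3). The radii of convergence of their dispersion relations nevertheless tend to $\sqrt2$, (4.5).

Section 2 sets up the fluctuation problem. Section 3 contains the uniform formula and the non-hydrodynamic spectrum. Section 4 treats the hydrodynamic modes, and Section 5 discusses the results. The proofs are in Appendices A–E and use no numerical input.

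## 2 Fluctuations of the CR background

The metric is
$$ds^2=e^{2\mathcal A}\left(\frac{dr^2}{f}-f\,dt^2+d\vec x^{\,2}\right),\qquad e^{3\mathcal A}\propto r^{1-\xi},\qquad f=1-w,\qquad w=(r/r_h)^\xi ,$$
and $T=\xi/4\pi r_h$. We take $\xi>4$ and write
$$\epsilon=\frac2\xi,\qquad c=2-\epsilon,\qquad s=i\varpi,\qquad \mu^2=\varpi^2-q^2,\qquad \beta=(1-\epsilon)q^2,$$
$$\rho=w^{\epsilon/2},\qquad u=\frac w\rho,\qquad U=\frac{\varpi^2-q^2f}{4u^2f},\qquad D=c\mu^2+\beta w,\qquad \Lambda=q^2+c\,w^{1-\epsilon}.$$
Primes on radial functions denote $d/dw$. We label the tensor, shear and sound channels by $j=0,1,2$.

After a change from Eddington–Finkelstein time to $t$, the gauge-invariant equations of Section 3 of [1] read
$$
\begin{aligned}
&(fZ')'+UZ=0, && j=0,\\
&(fZ')'-\frac{q^2fZ'}{\mu^2+q^2w}+UZ=0, && j=1,\\
&(fZ')'-\frac{\beta}{D}\,(2fZ'+Z)+UZ=0, && j=2 .
\end{aligned}\tag{2.1}
$$
The last line is the equation for the field $\zeta_2$ of [1] at $\zeta_1=0$. The field $\zeta_1$ obeys the first line, so the full helicity-zero spectrum is the union of the $j=0$ and $j=2$ spectra. A quasinormal mode (QNM) is an ingoing solution with $Z(0)=0$.

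We use master fields of Kodama–Ishibashi type [13], derived in Appendix A. They obey
$$p^{-1}(pf\Phi')'+(v+U)\Phi=0,\qquad p^{1/2}=1,\ \ u,\ \ \frac{q^2w^{1-\epsilon}}{\Lambda}\quad\text{for } j=0,1,2. \tag{2.2}$$
Here $v=\beta/(w\Lambda)$ for $j=2$, and $v=0$ otherwise.

Let $\Phi_{\rm reg}$ be the solution that behaves at the boundary as $w$ for $j=0$ and as $1$ for $j=1,2$. Let $\Phi_{\rm in}$ be the Frobenius solution with $p^{1/2}\Phi_{\rm in}\simeq f^{-s/2}/\Gamma(1-s)$ at the horizon. The spectral determinant is their Wronskian,
$$\Delta_j(\varpi,q^2)=pf\,(\Phi_{\rm in}\Phi_{\rm reg}'-\Phi_{\rm reg}\Phi_{\rm in}').\tag{2.3}$$
Appendix A shows that $\Delta_j$ is entire and is a constant multiple of the source $Z(0)$ of the ingoing solution. The QNMs are its zeros.

The determinant also fixes the spectral function and the residues, as is familiar for scalar fields [14]. Let $G_j$ be the correlator, defined as the ratio of the coefficients of $w^1$ and $w^0$ in the ingoing $Z$. Then
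$$G_j(\varpi)-G_j(-\varpi)=\frac{i\,n_j\,(\mu^2/4)^j\sinh\pi\varpi}{\pi\,\Delta_j(\varpi)\Delta_j(-\varpi)},\qquad n_0=n_1=1,\quad n_2=(1-\epsilon)^{-2}.\tag{2.4}$$

## 3 Analytic spectrum in the limit $X\to-1/2$

### 3.1 The uniform spectral determinant

Let $S=\sqrt{1-\mu^2}$ with $\mathrm{Re}\,S\ge0$. The near-horizon region contributes the linear dilaton amplitude
$$T_j(S)=\frac{\Gamma(1+S)}{\Gamma(a)^2}\left(\frac{a-1}{a}\right)^{j},\qquad a=\frac{1-i\varpi+S}{2}.\tag{3.1}$$
The reflection amplitude of [1] is $-T_0(-S)/T_0(S)$. Amplitudes for the other channels of this background were found in [9].

The near-boundary region contributes a Bessel function of order $\nu=\xi/2-j$,
$$(E,\tilde E)=\Gamma(\nu+1)\left(\frac{2\epsilon}{\mu}\right)^{\nu}\Big(J_\nu(\mu/\epsilon),\ \mu J_\nu'(\mu/\epsilon)\Big).\tag{3.2}$$
Both $E$ and $\tilde E$ are entire in $\mu^2$.

**Main result.** *Let $(\varpi,q^2)$ range over any compact subset of $\mathbb C^2$, and fix $\delta>0$. For $j=0,1,2$, uniformly as $\xi\to\infty$,*
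$$\Delta_j=E\,\big[T_j(S)+O(\xi^{-1})\big]\qquad\text{for }\mathrm{Re}\,S\ge\delta,\tag{3.3}$$
$$\Delta_j=\frac{T_j(S)+T_j(-S)}{2}\,E+\frac{T_j(S)-T_j(-S)}{2S}\,\tilde E+O\!\left(\frac{|E|+|\tilde E|}{\xi}\right)\qquad\text{for }\mathrm{Re}\,S\le\tfrac12 .\tag{3.4}$$
*In the first region $\Delta_j/E$ has a complete asymptotic expansion in $1/\xi$ with holomorphic coefficients.*

The proof is in Appendix B. For $\delta<1/2$ the two regions overlap and leave nothing out. Formula (3.3) is regular at $S=1,2,\dots$, so there are no spurious poles. Formula (3.4) is analytic in $S^2$ and holds through the threshold.

### 3.2 The non-hydrodynamic modes

In this subsection $q$ is real and bounded. Define
$$\ell_j=\frac1{2S}\log\frac{T_j(S)}{T_j(-S)},$$
with the logarithm continued from zero at $S=0$. For real $\varpi\ge\varpi_0$ we have $S=\pm i\tilde S$ with $\tilde S=\sqrt{\mu^2-1}$. Then $\mathrm{Re}\,a=1/2$ and $|(a-1)/a|=1$. Using $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, we obtain
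$$\mathrm{Im}\,\ell_j=\frac{\pi}{4\tilde S}\int_{\varpi-\tilde S}^{\varpi+\tilde S}\tanh\frac{\pi y}{2}\,dy>0,\tag{3.5}$$
independently of $j$.

In particular, the ratio $\tanh(S\ell_j)/S$ of the two coefficients in (3.4) is not real on the cut, so the two terms cannot cancel there. Equations (2.4), (3.3) and (3.4) therefore give all three spectral functions with relative error $O(1/\xi)$ on compact sets of real $\varpi\neq0$.

Let $\mu_1<\mu_2<\dots$ be the positive roots of $J_\nu(\xi\mu/2)=0$. In Appendix C we prove the following.

*In any bounded frequency region and for large $\xi$, the spectrum of channel $j$ consists of $j$ hydrodynamic modes and of simple modes $\varpi_n$, $-\varpi_n^*$, where*
$$\varpi_n^2=q^2+\mu_n^2\left(1-\frac{4\ell_j}{\xi}\right)+O(\xi^{-2}).\tag{3.6}$$
*Here $\ell_j$ is evaluated at $\varpi=\sqrt{q^2+\mu_n^2}$, and the error is uniform in $n$. Moreover, for every $C$ there is a $K$ such that, for large $\xi$, no mode has $|\varpi|\ge K$ and $\mathrm{Im}\,\varpi\ge-C/\xi$.*

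For $j=0$ and away from the threshold, (3.5) and (3.6) reproduce the damping rate of [1]. The same function governs all three channels.

To make the lowest modes explicit we introduce
$$h=(4/\xi)^{1/3},\qquad H(z)=\gamma_E+\frac{\Gamma'(1+z)}{\Gamma(1+z)},$$
and denote the zeros of $\mathrm{Ai}$ by $-\alpha_n$. The $n$th zero of $J_\nu$ is $\nu+\alpha_n(\nu/2)^{1/3}+\frac3{20}\alpha_n^2(2/\nu)^{1/3}+O(\nu^{-1})$ [16]. At $S=0$ we have $\ell_j=-H(-\frac{1+i\varpi_0}2)-\frac{2j}{2+q^2}$. Hence, at fixed $n\geq1$,
$$\varpi_n^2=1+q^2+\alpha_nh^2+\left[H\!\left(-\frac{1+i\varpi_0}{2}\right)-\frac{j\,q^2}{2+q^2}\right]h^3+\frac25\,\alpha_n^2h^4+O(h^5).\tag{3.7}$$
The dependence on $j$ disappears at $q=0$, as rotational invariance requires.

The leading damping is smallest at the threshold. To see this, put $\varpi\pm\tilde S=\varpi_0e^{\pm\theta}$ in (3.5). The function $y\tanh y$ is convex in $\log y$, because
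$$\partial_y\big(y\,\partial_y(y\tanh y)\big)=(1-2y^2\,\mathrm{sech}^2y)\tanh y+3y\,\mathrm{sech}^2y>0 ,$$
where we used $\cosh y\ge1+y^2/2\ge\sqrt2\,y$. The integral in (3.5) is therefore at least $2\theta\varpi_0\tanh(\pi\varpi_0/2)$. Since $\mu^2\ge\cosh^2\theta$,
$$\frac{2\mu^2}{\varpi}\,\mathrm{Im}\,\ell_j\ \ge\ \theta\coth\theta\ \frac{\pi\tanh(\pi\varpi_0/2)}{\varpi_0},$$
with equality at $\theta=0$. By (3.6), the left side is $-\xi\,\mathrm{Im}\,\varpi_n$ up to $O(1/\xi)$. The gap of the whole non-hydrodynamic spectrum is thus, in each channel,
$$\min(-\mathrm{Im}\,\varpi)=\frac{\pi\tanh(\pi\varpi_0/2)}{\xi\,\varpi_0}+O(\xi^{-5/3}).\tag{3.8}$$

## 4 Hydrodynamic modes near criticality

### 4.1 Dispersion relations to all orders in gradients

The factor $(a-1)^j$ in (3.1) vanishes at $\varpi=-iq^2/2$, where $S=1+q^2/2$. This is the pole of [9]. In Appendix D we find how it moves and splits at finite $\xi$.

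*Uniformly on compact subsets of the half-plane $\mathrm{Re}\,q^2>-2$,*
$$\varpi_{\rm shear}=-\frac{iq^2}{2}\left[1+\frac{H(q^2/2)}{\xi}+O(\xi^{-2})\right],\tag{4.1}$$
$$\varpi_{\rm sound}=\pm\frac{q}{\sqrt\xi}\sqrt{1+\frac{q^2}{2}+O(\xi^{-1})}\ -\frac{iq^2}{2}\left[1+\frac{H(q^2/2)-1}{\xi}+O(\xi^{-2})\right].\tag{4.2}$$
*All the remainders are holomorphic in $q^2$.*

Expanding in $q$ gives several checks. To the stated order, (4.2) agrees with $c_s^2=1/(\xi-1)$ and with the attenuation coefficient $(\xi-2)/2(\xi-1)$ [1]. Equation (4.1) agrees with the exact quartic term $-iH(2/\xi)q^4/8$ of the shear mode, quoted in [12].

### 4.2 The crossover momentum

At real $q$ both hydrodynamic modes have $-\mathrm{Im}\,\varpi=\frac12q^2[1+O(\xi^{-1})]$. Comparing with (3.8), they stop being the longest-lived excitations at
$$q_\times=\sqrt{\frac{2\pi\tanh(\pi/2)}{\xi}}\ \big[1+O(\xi^{-2/3})\big].\tag{4.3}$$
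This proves the scaling proposed in [1] and fixes its coefficient, which is about $2.40$.

### 4.3 The radius of convergence

Nothing singular happens to (4.1) or (4.2) at $q_\times$. They fail only when $\mathrm{Re}\,S$ reaches zero, and the nearest such point is $q^2=-2$, $\varpi=i$. We magnify it by setting
$$1+\frac{q^2}{2}=h\kappa,\qquad S^2=h^2t .$$
Up to $O(h)$, the spectral condition (3.4) then becomes $F_j=0$, with
$$F_1=\mathrm{Ai}'(t)+\kappa\,\mathrm{Ai}(t),\qquad F_2=(t+\kappa^2)\,\mathrm{Ai}(t)+2\kappa\,\mathrm{Ai}'(t).\tag{4.4}$$
The first equation is a rotated form of Fock's mode equation in diffraction theory [17].

For large $\mathrm{Re}\,\kappa$, the function $F_j$ has exactly $j$ roots with $\sqrt t=\kappa+o(1)$. We call them the hydrodynamic roots. Let $\kappa_j$ be the smallest real number such that they all extend holomorphically to $\mathrm{Re}\,\kappa>\kappa_j$. In Appendix E we prove the following.

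*The constants $\kappa_1$ and $\kappa_2$ are finite and strictly positive. The Taylor series in $q$ of the shear ($j=1$) and sound ($j=2$) frequencies have radii of convergence $R_j$ given by*
$$R_j^2=2-2\kappa_j\left(\frac4\xi\right)^{1/3}+O(\xi^{-2/3}).\tag{4.5}$$
*The obstruction is a square-root branch point within $O(\xi^{-1/3})$ of $(\varpi,q^2)=(i,-2)$.*

## 5 Discussion

Two scales that are comparable in the conformal plasma separate near criticality. Above $q_\times\sim\xi^{-1/2}$, the late-time response is dominated by the modes (3.6). The gradient expansion of the dispersion relations keeps converging up to $|q|\simeq\sqrt2$. At the crossover, the hydrodynamic poles are near the origin and the competing poles are near $\varpi=\pm1$. Their damping rates cross, but the poles do not meet.

The actual collision approaches the pole-skipping point $\varpi=i$, $q^2=-2(1-1/\xi)$, which encodes the Lyapunov exponent $\lambda_L$ and the butterfly velocity $v_B$ [15]. In both channels the radius of convergence in $k$ is therefore asymptotic to $\lambda_L/v_B$. All our statements also hold for the AdS$_{d+1}$ black brane at large $d=\xi$.

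The results concern the exact CR geometry and bounded momenta. We have not evaluated $\kappa_j$ numerically or made the constants in the error terms explicit. Since the expansion parameter in (3.7) and (4.5) is $\xi^{-1/3}$, these two formulae may require very large $\xi$ to be accurate. It would be interesting to extend the analysis to the UV-completed geometries of [1].

## A Master fields and linear dilaton amplitudes

**Tensor and shear.** For $j=0$ we have $\Phi=Z$ and $\Delta_0=Z(0)$. For $j=1$, both (2.1) and (2.2) follow from
$$fZ'=(\mu^2+q^2w)\Phi,\qquad Z=-4u^2f\Phi' .$$
The ingoing solution has $Z\simeq-2s f^{-s/2}/\Gamma(1-s)$, and $\Delta_1=Z(0)/4$. The factor $1/\Gamma(1-s)$ cancels the simple poles of the Frobenius series at $s=1,2,\dots$, so $\Delta_0$ and $\Delta_1$ are entire.

**Sound.** Let $\hat\partial=2f\partial_w$ and $\tilde\Lambda=w^{\epsilon-1}\Lambda$. Consider the system
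$$(\hat\partial+1)Z=DY,\qquad(\hat\partial+1)\Phi=-\tilde\Lambda Y,\qquad c\,(\hat\partial-1)Y=\Phi-Z/u^2.\tag{A.1}$$
The quantity $\mathcal C=D\Phi+\tilde\Lambda Z-2c\beta fY$ obeys $\hat\partial\mathcal C=-\mathcal C$, so $\mathcal C\propto f^{1/2}$. We impose $\mathcal C=0$. Eliminating $\Phi$ and $Y$ gives (2.1), and eliminating $Z$ and $Y$ gives (2.2). Both steps use $w\Lambda+D=c(u^2+\mu^2+q^2w)$.

The coefficients of (A.1) are polynomial in $\varpi$ and $q^2$. Take the Frobenius solution with
$$(Z,\Phi,Y)\simeq\big(D(1),\,-\Lambda(1),\,1+s\big)\,\frac{f^{-s/2}}{\Gamma(1-s)}.$$
It is holomorphic for $s\ne1,2,\dots$, and its horizon exponent forces $\mathcal C=0$. Where $\Lambda(1)\neq0$, it is determined near the horizon by the Frobenius solution of (2.2), so it is also holomorphic at $s=1,2,\dots$. The remaining points are isolated in $\mathbb C^2$ and are removable by Hartogs' theorem.

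Near the boundary, $w\partial_w$ acts on $(Z,w^{1-\epsilon}Y,w^{1-\epsilon}\Phi)$ by a constant diagonalizable matrix with eigenvalues $0,1-\epsilon,1-\epsilon$, plus $O(w^\epsilon)$. So $Z(w)$ converges as $w\to0$, locally uniformly in the parameters, and $Z(0)$ is entire.

This solution has $\Phi=-q^2\Phi_{\rm in}$. By (2.3), $\Phi_{\rm in}\simeq\Delta_2\,w^{2\epsilon-1}/(1-2\epsilon)$ at the boundary. The second equation of (A.1) and $\mathcal C=0$ then give
$$Z(0)=-4c(1-\epsilon)\Delta_2 .$$
At $q=0$ the three equations (2.1) coincide, so
$$\Delta_1=-\frac s2\,\Delta_0,\qquad\Delta_2=\frac{s^2\Delta_0}{4(1-\epsilon)}\qquad(q=0).\tag{A.2}$$

To obtain (2.4), let $Z_\pm$ be the ingoing solutions for $\pm\varpi$. The quantity $f(Z_+Z_-'-Z_-Z_+')$, divided by $1$, $\mu^2+q^2w$ or $D^2$ respectively, is constant. At the horizon it equals $-\sin(\pi s)/\pi$ times $1$, $4$ or $1$. Evaluating it at the boundary gives (2.4).

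**Amplitudes.** Set $\epsilon=0$, and let $\Phi_\pm$ be the solutions with $p^{1/2}\Phi_\pm= w^{(1\pm S)/2}(1+O(w))$. We show that the Wronskian (2.3) of $\Phi_{\rm in}$ with $\Phi_\pm$ is $T_j(\pm S)$.

For $j=0,1$,
$$\Phi_{\rm in}=\frac{w^{(1+S)/2-j}f^{-s/2}}{\Gamma(1-s)}\ {}_2F_1(a-j,a+j;1-s;f).$$
Its coefficient along $\Phi_-$ is $\Gamma(S)/[\Gamma(a-j)\Gamma(a+j)]$. The Wronskian of $\Phi_-$ with $\Phi_+$ is $S$, which gives (3.1).

For $j=2$, let $\varphi$ be a tensor solution, so that $\hat\partial^2\varphi=-(\mu^2+q^2w)\varphi/w^2$. Set
$$
\begin{aligned}
Y&=(y_0/w+y_1)\varphi+y_2\hat\partial\varphi,\\
\Phi&=-(q^2y_2/w+2y_1)\varphi+2(y_1-y_2)\hat\partial\varphi,\\
Z&=(4y_0+2\mu^2y_2-q^2y_1w)\varphi-2y_0w\,\hat\partial\varphi .
\end{aligned}
$$
Comparing coefficients shows that (A.1) holds if $2y_0=q^2(y_1+y_2)$ and $q^2(y_0+2y_2)=2\mu^2(y_1-y_2)$. A solution is
$$y_0=-2q^2(2s^2+q^2),\qquad y_1=q^4-4s^2,\qquad y_2=-4s^2-4q^2-q^4 .$$
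For ingoing $\varphi$, the horizon exponent again forces $\mathcal C=0$.

At the horizon this map gives $\Phi/\varphi\to(q^2+2)(q^2+2s)^2$. On the solution $\varphi\simeq w^{(1-S)/2}$ it gives $w\Phi/\varphi\to q^2(2+q^2-2S)^2$ at the boundary. With our normalizations,
$$\frac{T_2}{T_0}=\left(\frac{2+q^2-2S}{q^2+2s}\right)^2=\left(\frac{(1-S)^2-s^2}{S^2-(1-s)^2}\right)^2=\left(\frac{a-1}{a}\right)^2 .$$

## B Uniform matching of the boundary and horizon regions

For $j=2$ we first assume that $q^2$ stays in a compact set disjoint from $[-2,0]$. Then $\Lambda$ is bounded away from zero. We lift this restriction at the end.

Write $p\simeq w^b$ at the boundary, and set $x=-\frac12\log w$ and $\Phi=w^{(1-b)/2}\psi$. Equation (2.2) becomes
$$\psi_{xx}=(\lambda^2-z)\psi+b_1\psi+b_2\psi_x,\qquad\lambda=1-j\epsilon,\qquad z=\mu^2e^{-2\epsilon x}.\tag{B.1}$$
For $x\ge1$ the coefficients obey $|\partial_\epsilon^nb_i|\le C_n\,x^ne^{-2(1-\epsilon)x}$. The horizon exponents do not depend on $\epsilon$, so the data of $\Phi_{\rm in}$ at $x=1$ are holomorphic in $\epsilon$ near zero.

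Without $b_1$ and $b_2$, the decaying solution of (B.1) is $\psi_0=e^{-\lambda x}E(z)$. Its data at $x=0$ are $(\psi_0,\partial_x\psi_0)=(E,-\tilde E)$.

**The Bessel logarithmic derivative.** Let $M(z)=\tilde E/E$. The product formula for $J_\nu$, Rayleigh's sum and Bessel's equation give
$$M=\lambda-2\epsilon\sum_n\frac{z}{\mu_n^2-z},\qquad\sum_n\frac1{\mu_n^2}=\frac{1}{4\epsilon(\lambda+\epsilon)},\qquad M^2+2\epsilon zM_z=\lambda^2-z.$$
Since $\mu_n>\lambda$, the first two formulae bound $M$ on compact subsets of $\mathbb C\setminus[1,\infty)$, uniformly for small $\epsilon$. Cauchy's estimate then bounds $M_z$. The third formula and $M(0)=\lambda$ give
$$M=\sqrt{1-z}+O(\epsilon)\tag{B.2}$$
on such sets. Iteration gives a complete expansion with holomorphic coefficients.

**The region $\mathrm{Re}\,S\ge\delta$.** Here $z(x)$ stays in a compact subset of $\mathbb C\setminus[1,\infty)$, so $\mathrm{Re}\,M>0$ for all $x\geq0$. Put $\psi_{\rm reg}=\psi_0\chi$. Then
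$$\chi=1-\int_x^\infty\chi_x\,dx',\qquad\chi_x=-\int_x^\infty e^{-2\int_x^{x'}M}\big[(b_1-b_2M)\chi+b_2\chi_x\big]dx'.$$
The exponential has modulus at most one, so the Volterra iteration converges uniformly on $x\geq1$. The kernel has an expansion in $\epsilon$ whose $N$th remainder is bounded by $\epsilon^Ne^{-x'}$ times a polynomial in $x'$. Hence $\chi$ and $\chi_x$ have complete expansions. So does $\psi_0(1)/E=\exp(-\int_0^1M\,dx)$.

The leading term of $\Phi_{\rm reg}/E$ is $\Phi_+$. Evaluating (2.3) at $x=1$ proves (3.3), together with its expansion. We also obtain $|\psi_{\rm reg}|\le C|E|$ for $x\ge1$.

**The region $\mathrm{Re}\,S\le1/2$.** Write (B.1) as a system with matrix $\mathbb A+\mathbb B$, where $\mathbb A$ is the traceless Bessel part. Let $\mathbf n=(\psi_{\rm in},\partial_x\psi_{\rm in})$ and $\mathbf e=(\psi_0,\partial_x\psi_0)$. Evaluating (2.3) as $x\to\infty$ gives the exact identity
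$$-2\Delta_j=\det(\mathbf n,\mathbf e)\big|_{x=1}+\int_1^\infty\det(\mathbb B\mathbf n,\mathbf e)\,dx.\tag{B.3}$$
Let $\gamma(x)=\mathrm{Re}\sqrt{1-z(x)}$ and $\delta_0=1/20$. We claim that
$$|\mathbf n(x)|\le Ce^{\int_0^x\gamma+\delta_0x},\qquad|\mathbf e(x)|\le C|\mathbf e(0)|\,e^{-\int_0^x\gamma+3\delta_0x}.\tag{B.4}$$

With frozen coefficients, the propagator of $\mathbb A$ over a length $L$ has norm at most $C_0(1+L)e^{\gamma L}$. Choose $L$ with $2C_0(1+L)\le e^{\delta_0L/2}$. Over such a length the coefficients vary by $O(\epsilon)$. For small $\epsilon$, the true propagator over any interval is therefore bounded by $C\exp\int(\gamma+\delta_0)$. Since $\mathbb B$ is integrable, Gronwall's inequality gives the first bound.

For the second bound, note that $\{z:\mathrm{Re}\sqrt{1-z}<\delta_0\}$ is the convex interior of a parabola. The point $z(x)$ moves on a straight line, so $\gamma<\delta_0$ on at most one interval. On that interval we use the propagator bound and $\gamma+\delta_0\le-\gamma+3\delta_0$. On the two remaining intervals (B.2) applies, and $|\mathbf e|$ is comparable to $|\psi_0|\propto e^{-\int\mathrm{Re}M}$. This proves (B.4).

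The integrand in (B.3) is thus $O(e^{-x})|\mathbf e(0)|$, and we may cut the integral at $x=2\log(1/\epsilon)$. On the remaining range we compare with the $\epsilon=0$ problem, keeping $\mathbf e(0)$ fixed. The coefficients differ by $O(\epsilon(1+x))$, and the $\epsilon=0$ propagator grows at most like $(1+x)e^{x/2}$. By Duhamel's formula, $\mathbf n$ and $\mathbf e/|\mathbf e(0)|$ change by $O(\epsilon\, e^{(1/2+\delta_0)x})$. The integrand then changes by $O(\epsilon\, e^{-x/2})|\mathbf e(0)|$. The tail of the $\epsilon=0$ integral is $O(\epsilon)|\mathbf e(0)|$.

Up to $O(\epsilon)|\mathbf e(0)|$, we can therefore evaluate (B.3) at $\epsilon=0$ with
$$\psi_0=\tfrac12(E+\tilde E/S)\,e^{-Sx}+\tfrac12(E-\tilde E/S)\,e^{Sx}.$$
By Appendix A, the exponentials $e^{\mp Sx}$ contribute $T_j(\pm S)$ to $\Delta_j$. This is (3.4), and the case $S=0$ follows by continuity.

**All momenta in the sound channel.** Fix $\mu^2$, which also fixes $S$, $E$ and $\tilde E$. Then $\Delta_2$ and $T_2(\pm S)$ are entire in $\varpi$. On a sufficiently large fixed circle in the $\varpi$-plane we have $|q^2|=|\varpi^2-\mu^2|>3$, so the estimates above apply. The maximum principle extends them to the interior. Cauchy's formula does the same for the higher coefficients of the expansion.

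## C Location of the non-hydrodynamic modes

**Bounded frequencies.** For $\mathrm{Re}\,S>0$, the amplitude $T_j$ can vanish only at $a=1$ (when $j\geq1$) or at $a=-n$ with $n=0,1,\dots$. The latter requires
$$S=-\frac{1+q^2+(2n+1)^2}{2(2n+1)},$$
which is impossible for $\mathrm{Re}\,q^2>-2$. By (3.3), at real $q$ all bounded zeros other than the $j$ hydrodynamic ones approach the real half-lines $|\varpi|\ge\varpi_0$. By reflection symmetry we take $\mathrm{Re}\,\varpi>0$.

Choose a base point $\mu_*$ and write $\mu=\mu_*e^{\epsilon\tau}$. For bounded complex $\tau$, Bessel's equation has constant coefficients up to $O(\epsilon)$. Hence
$$e^{\lambda\tau}(E,\tilde E)=(g,\partial_\tau g)+O(\epsilon)(|E_*|+|\tilde E_*|),\qquad g=E_*\cosh S\tau+\tilde E_*\frac{\sinh S\tau}{S},$$
where $S$ is evaluated at the base point.

For $\mu_*=\mu_n$ we have $E_*=0$, and (3.4) becomes
$$\frac{e^{\lambda\tau}\Delta_j}{\tilde E_*}=\sqrt{T_j(S)T_j(-S)}\ \frac{\sinh S(\tau+\ell_j)}{S}+O(\epsilon).$$
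The square root is bounded away from zero. By Rouché's theorem, a disc of fixed radius around $-\ell_j$ contains exactly one zero, at $\tau=-\ell_j+O(\epsilon)$. This is (3.6).

Conversely, take a zero of $\Delta_j$ near the half-line as base point. Then (3.4) fixes the direction of $(E_*,\tilde E_*)$, and gives $g\propto\sinh[S(\ell_j-\tau)]/S+O(\epsilon)$. So $E$ has exactly one zero near $\tau=\ell_j$, which must be one of the $\mu_n$. The two constructions are inverse to each other, so the list (3.6) is complete.

**High frequencies.** Use the tortoise coordinate $y=\int_0^wdw/(2uf)$. Write $Z=u^{1/2}\Psi$ for $j=0$, with an extra factor $(\mu^2+q^2w)^{1/2}$ for $j=1$ and $D$ for $j=2$. For bounded $q$ and large $|\varpi|$, (2.1) becomes
$$\Psi_{yy}=(V_0+V_1-\varpi^2)\Psi,\qquad V_0=f\left[q^2+\frac{(1-\epsilon^2/4)f+cw}{\rho^2}\right],\qquad V_1=O\!\left(\frac{fw^{1-\epsilon}}{|\varpi|^2}\right).$$
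A mode with $\mathrm{Im}\,\varpi>0$ has real $\varpi^2$, as one sees by integrating (2.2) against $p\Phi^*$. For large imaginary $\varpi$ the quantity $V_0+V_1-\varpi^2$ is positive, which excludes a mode.

It remains to exclude a mode with $|\mathrm{Im}\,\varpi|\le C\epsilon$ and $|\varpi|\ge K$, where we may take $C\geq1$. Let $y_0$ be the point where $\rho=\rho_0\equiv1/(40C)$, so that $y_0\simeq\rho_0/\epsilon$.

On $y\ge y_0$ the potential $V_0$ is bounded. The integral $\int e^{3C\epsilon y}(|\partial_yV_0|+|V_1|)\,dy$ is also bounded uniformly in $\epsilon$, because $y\le1/\epsilon-\frac12\log f$. Decompose $\Psi$ into the two WKB waves with wavenumber $\sqrt{\varpi^2-V_0}$. Their coupling is $O(|\partial_yV_0|/|\varpi|^2+|V_1|/|\varpi|)$, and their relative growth is at most $e^{3C\epsilon y}$. Volterra iteration from the horizon gives
$$\Psi_y=i\varpi\Psi\,[1+O(1/K)]\qquad\text{at }y=y_0.\tag{C.1}$$

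On $y\le y_0$ the variable $w$ is exponentially small in $\xi$. There $\partial_y(yV_0)\le q^2+1$, and $Q=i\,\mathrm{Im}\,\varpi^2-V_1$ satisfies $y_0|Q|\le3C\rho_0|\varpi|$. With $\mathcal H=|\Psi_y|^2+(\mathrm{Re}\,\varpi^2-V_0)|\Psi|^2$ we find, for large $K$,
$$\partial_y(y\mathcal H)=|\Psi_y|^2+\big[\mathrm{Re}\,\varpi^2-\partial_y(yV_0)\big]|\Psi|^2-2y\,\mathrm{Re}(Q\Psi\Psi_y^*)\ \ge\ \tfrac12|\varpi|^2|\Psi|^2 .$$
A mode behaves as $y^{(\xi+1)/2}$ at the boundary, so no term arises at $y=0$. Integrating and using (C.1) gives $\int_0^{y_0}|\Psi|^2dy\le6y_0|\Psi(y_0)|^2$. The flux at $y_0$ then satisfies
$$|\mathrm{Im}(\Psi^*\Psi_y)|\le\int_0^{y_0}|Q||\Psi|^2dy\le\tfrac{9}{20}\,|\varpi|\,|\Psi(y_0)|^2 .$$
For large $K$ this contradicts (C.1).

## D Derivation of the dispersion relations

Put $\sigma=q^2/2$. Since
$$a-1=\frac{\sigma-s}{S+1+s},$$
equation (3.3) shows that a small fixed circle around $s=\sigma$ encloses exactly $j$ zeros. They lie at $s=\sigma+O(\epsilon^{1/j})$. Their power sums are contour integrals of $s^n\partial_s\log(\Delta_j/E)$. These have complete expansions in $\epsilon$, with coefficients holomorphic in $\mathrm{Re}\,q^2>-2$. It is therefore enough to compute the coefficients for $0<\sigma<1$.

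**An exact solvability condition.** For a function $A(\rho)$, define a trial function by
$$\frac{\Phi_{\rm tr}'}{\Phi_{\rm tr}}=\frac1u\left(\frac{s}{2f}+A\right),\qquad\Phi_{\rm tr}\simeq f^{-s/2}\quad(w\to1).$$
The operator in (2.2) maps it to $\mathcal R\Phi_{\rm tr}$, where
$$u^2\mathcal R=f\left(A^2+\frac\epsilon2A_\rho-\frac{cA}{2\rho}\right)+\left(s-u+\frac{ufp'}{p}\right)A+\frac s2\left(\frac{up'}{p}-\frac{c}{2\rho}\right)+u^2v-\frac{q^2}{4}.\tag{D.1}$$
Both choices of $A$ below have $\mathrm{Re}(s/2+A)>0$, which implies $|\Phi_{\rm tr}|\le Cf^{-\mathrm{Re}\,s/2}$.

At a QNM the solution $\Phi_{\rm reg}$ is ingoing. For $\mathrm{Re}\,s<1$ the boundary terms in Green's identity vanish, and
$$\int_0^1p\,\mathcal R\,\Phi_{\rm tr}\Phi_{\rm reg}\,dw=0.\tag{D.2}$$
By Appendix B, $|\Phi_{\rm reg}/E|\le Cw^{-1/2}f^{-\mathrm{Re}\,s/2}$ at the mode. As $\epsilon\to0$, both $\Phi_{\rm tr}$ and $\Phi_{\rm reg}/E$ tend to $\Phi_+=(w/f)^{\sigma/2}$. Dominated convergence thus justifies the limits below. We will use
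$$I=\int_0^1\left(\frac wf\right)^\sigma dw,\qquad\int_0^1\left(\frac wf\right)^\sigma\log w\,dw=I\,[H(\sigma)-1].$$

**Shear.** Take $A=0$. Then
$$4u^2\mathcal R=\frac{cs}\rho-q^2=cs-q^2-\frac{\epsilon cs}{2}\log w+O\!\left(\frac{\epsilon^2\log^2w}{\rho}\right).$$
Equation (D.2) gives $cs-q^2=\epsilon\sigma[H(\sigma)-1]+o(\epsilon)$. Hence $s=\sigma+\frac\epsilon2\sigma H(\sigma)+o(\epsilon)$.

**Sound.** Take
$$A=\frac{q^2\rho-cs}{2N},\qquad N=c+q^2\rho^2,$$
for which $s/2+A=q^2\rho(1+s\rho)/2N$. Insert $p'/p=2\beta/(w\Lambda)$ and $cf=N-\rho^2\Lambda$ in (D.1). All terms containing $1/\Lambda$ cancel, leaving the exact expression
$$u^2\mathcal R=\left(f-\frac{2N}{c}\right)B+\frac{\epsilon NA}{2c\rho},\qquad B=A^2+\frac{\epsilon q^2}{4N}+\epsilon A\left(\frac1{2\rho}-\frac{q^2\rho}{N}\right).\tag{D.3}$$
Let a subscript 1 denote the value at $\rho=1$. We know that $A_1=O(\sqrt\epsilon)$. Expanding in $\rho-1$ gives
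$$u^2\mathcal R=-(1+2\sigma+w)\left[B_1+\frac{\epsilon\sigma A_1\log w}{2(1+\sigma)}\right]+\frac\epsilon2(1+\sigma)A_1+O\!\left(\frac{\epsilon^2(1+|\log w|)^3}{\rho}\right).$$
The limiting weight in (D.2) is proportional to $\langle\,\cdot\,\rangle=\int_0^1(\,\cdot\,)\,(w/f)^\sigma(\sigma+w)^{-2}dw$. Integrate the identity
$$\frac{d}{dw}\left[\left(\frac wf\right)^\sigma\frac{wf}{\sigma+w}\right]=\left(\frac wf\right)^\sigma\left[\frac{\sigma(1+2\sigma+w)}{(\sigma+w)^2}-1\right]$$
against $1$ and against $\log w$. With $I_1=\langle\sigma+w\rangle$, this gives
$$\sigma\langle1+2\sigma+w\rangle=I,\qquad(1+\sigma)\langle1\rangle=\frac I\sigma-I_1,\qquad\sigma\langle(1+2\sigma+w)\log w\rangle=IH(\sigma)-(1+\sigma)I_1 .$$
The integral $I_1$ drops out of (D.2), which becomes
$$B_1=\frac{\epsilon A_1}{2}\left[1-\frac{\sigma H(\sigma)}{1+\sigma}\right]+o(\epsilon^{3/2}).$$
Inserting $B_1$ from (D.3) and solving the quadratic equation, we find
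$$A_1=\pm\frac i2\sqrt{\frac{\epsilon\sigma}{1+\sigma}}+\frac{\epsilon\sigma\,[2-H(\sigma)]}{4(1+\sigma)}+o(\epsilon).$$
Since $cs=q^2-2N_1A_1$,
$$s=\sigma+\frac\epsilon2\,\sigma\,[H(\sigma)-1]\mp i\sqrt{\epsilon\sigma(1+\sigma)}+o(\epsilon).$$
Both signs occur, because at real $q$ the zeros are symmetric under $s\to s^*$.

We have now found the $O(\epsilon)$ coefficient of the shear root, of the mean of the sound roots, and of their squared difference. The remainders are $O(\epsilon^2)$ by the complete expansion. They vanish at $q=0$ by (A.2), so they are $O(\epsilon^2q^2)$. This proves (4.1) and (4.2).

## E Analysis of the pole collision

### E.1 The Airy equations

Let $m=-\mathrm{Ai}'/\mathrm{Ai}$ and $\tau=\sqrt t$. Away from the zeros of $\mathrm{Ai}$, the equations $F_j=0$ read
$$\kappa=m\quad(j=1),\qquad(\kappa-m)^2=m^2-t\quad(j=2).$$
The Airy expansions and connection formula [16] give, for every $d>0$,
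$$m=\tau+\frac{1+o(1)}{4\tau^2},\qquad|\tau|\to\infty,\quad\mathrm{Re}\,\tau\ge d.\tag{E.1}$$
More precisely, for $\pi/3\le\arg\tau\le\pi/2$ and wherever the exponential is small,
$$m=m_0(\tau)-2i\tau\,e^{4\tau^3/3}[1+o(1)],\qquad m_0=\tau+\frac1{4\tau^2}+O(\tau^{-5}).\tag{E.2}$$
Here $m_0$ is minus the logarithmic derivative of the dominant term in the connection formula. Its expansion holds in a larger sector and may be differentiated.

By (E.1) and Rouché's theorem, for $\mathrm{Re}\,\kappa\ge d$ and large $|\kappa|$ the disc $|\tau-\kappa|<d/2$ contains exactly $j$ roots, all simple. These are the hydrodynamic roots. In particular $\kappa_j<\infty$.

**Nature of the singularities.** Direct differentiation gives
$$\partial_t^2F_j=\partial_\kappa F_j+tF_j .$$
The functions $F_j$, $\partial_tF_j$ and $\partial_\kappa F_j$ never vanish together. For $j=1$ this would require $\mathrm{Ai}=\mathrm{Ai}'=0$. For $j=2$, the conditions $F_2=\partial_\kappa F_2=0$ give $t=\kappa^2$ and then $\partial_tF_2=\mathrm{Ai}\ne0$.

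At a multiple root we therefore have $\partial_t^2F_j=\partial_\kappa F_j\neq0$. Every multiple root is a non-degenerate square-root branch point, and every holomorphic root is simple.

Roots cannot escape to infinity at bounded $\kappa$. Indeed, on large circles passing midway between the zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$, the modulus $|m|$ is comparable to $|t|^{1/2}$, so $F_j\ne0$ there.

**Positivity of $\kappa_j$.** Regard $\kappa$ as a function of $\tau$, choosing $\kappa=m+\sqrt{m^2-t}$ for $j=2$. Put $g=1$ for $j=1$ and $g=5/2$ for $j=2$. Where $\tau^{g+2}e^{4\tau^3/3}$ is bounded, (E.2) gives
$$\kappa(\tau)=\bar\kappa(\tau)+C_j\tau^ge^{4\tau^3/3}[1+o(1)],\qquad\bar\kappa=\tau+\frac{j-1}{\sqrt{2\tau}}+O(\tau^{-2}),$$
with $C_j\ne0$. Here $\bar\kappa$ is the expression obtained by replacing $m$ with $m_0$.

Choose solutions $\tau_n\to\infty$ of $4C_j\tau^{g+2}e^{4\tau^3/3}=-1$ with $\arg\tau_n\to\pi/2$. They satisfy
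$$\mathrm{Re}\,\tau_n\sim\frac{(g+2)\log|\tau_n|}{4|\tau_n|^2}.$$
Locally uniformly in a complex variable $\vartheta$,
$$-4\tau_n^2\left[\kappa\!\left(\tau_n-\frac{\vartheta}{4\tau_n^2}\right)-\bar\kappa(\tau_n)\right]\to\vartheta+e^{-\vartheta}.$$
By Hurwitz's theorem, $\kappa(\tau)$ has a critical point at $\vartheta=o(1)$.

Join this point horizontally to the line $\mathrm{Re}\,\tau=1$, where $\tau^2$ is a hydrodynamic root. The exponential decreases along the segment, so on all of it
$$\mathrm{Re}\,\kappa\ge\mathrm{Re}\,\tau-O(|\tau|^{-2})>0 .$$
Suppose that this root $t(\kappa)$ were holomorphic in $\mathrm{Re}\,\kappa>0$. The identity $t(\kappa(\tau))=\tau^2$ would then continue along the segment. Differentiating it at the critical point would give $2\tau=0$, a contradiction. Hence $\kappa_j>0$.

The hydrodynamic roots are regular at large $|\kappa|$ in $\mathrm{Re}\,\kappa\ge\kappa_j/2$. By compactness and the minimality of $\kappa_j$, they have a finite, non-empty set of branch points $\kappa_*$ on the line $\mathrm{Re}\,\kappa=\kappa_j$.

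### E.2 Return to finite $\xi$

Put $S_0=1+q^2/2=h\kappa$ and $\eta=1+s$. Near $S=\eta=0$,
$$S-S_0=(S-\eta)\left(1-\frac{S+\eta}{2}\right),\qquad T_j(S)=\left(\frac{S-\eta}{2}\right)^j\big[1+O(|S|+|\eta|)\big],\tag{E.3}$$
where the last bracket is holomorphic. Fix $d=\kappa_j/2$, a large $K$ and a small $\delta$. We follow the hydrodynamic modes through three overlapping regions, which cover the disc $|q^2|\le2-2dh$.

**The region $|S_0|\ge\delta/2$.** Inside $|q^2|\le2$, this is a compact subset of $\mathrm{Re}\,q^2>-2$. Equations (4.1) and (4.2) show that the modes are holomorphic in $q$ for large $\xi$. In particular, the expression under the square root in (4.2) has no zero.

**The region $Kh\le|S_0|\le\delta$, $\mathrm{Re}\,S_0\ge dh$.** Consider the disc $|S-S_0|\le dh/2$. In this step $o(1)$ denotes terms that are uniformly small when $1/K$, $\delta$ and $\epsilon$ are small. Olver's uniform expansions of $J_\nu$ and $J_\nu'$ [16, §10.20] give
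$$M=\lambda\Sigma\,\frac{m(\hat t)}{\sqrt{\hat t}}+O(\epsilon),\qquad\Sigma=\sqrt{1-\mu^2/\lambda^2},\qquad\tfrac23\,\hat t^{\,3/2}=\nu(\mathrm{artanh}\,\Sigma-\Sigma).$$
Here $\Sigma=S+O(\epsilon/|S|)$. The function $\sqrt{\hat t}\simeq\Sigma/h$ is odd in $\Sigma$ with real Taylor coefficients, so $\mathrm{Re}\sqrt{\hat t}\ge d/4$. Equation (E.1) then gives
$$M-S=\frac{\epsilon}{2S^2}\,[1+o(1)].$$
Inserting this and (E.3) in (3.4), we obtain
$$
\begin{aligned}
2\Delta_1/E&=(S-S_0)[1+o(1)]+\frac{\epsilon}{2S_0^2}[1+o(1)],\\
4\Delta_2/E&=(S-S_0)^2[1+o(1)]-\frac{\epsilon}{S_0}[1+o(1)].
\end{aligned}
$$
Since $\epsilon=h^3/2$, the first terms dominate on the boundary of the disc. The second line factors as a difference of two squares, and the two factors have no common zero. Rouché's theorem gives exactly $j$ simple zeros, which are holomorphic in $q^2$. Counting zeros in the overlap with the first region identifies them as the hydrodynamic modes.

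**The region $|S_0|\le2Kh$.** For bounded $t=S^2/h^2$, the same Bessel expansions give
$$J_\nu=h[\mathrm{Ai}(t)+O(h)],\qquad J_\nu'=-h^2[\mathrm{Ai}'(t)+O(h)].$$
Also $\eta=h\kappa+O(h^2)$. By (3.4) and (E.3), $\Delta_j$ is a non-vanishing holomorphic factor times $F_j(t,\kappa)+O(h)$. In the overlap $K\le|\kappa|\le2K$, the zeros of the second region match the hydrodynamic roots of $F_j$.

Under this perturbation, simple roots persist and remain holomorphic. By the implicit function theorem, each non-degenerate branch point $\kappa_*$ also persists and moves by $O(h)$. In this region the modes are therefore holomorphic for $\mathrm{Re}\,\kappa>\kappa_j+Ch$, and one of them has a square-root singularity at $\kappa_*+O(h)$.

The two sound branches are exchanged by $q\to-q$, so they have the same radius of convergence. Finally,
$$|q^2|=2|1-h\kappa|=2-2h\,\mathrm{Re}\,\kappa+O(h^2),$$
which proves (4.5).
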